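# A short proof that Morrill's calculi generate all recursively enumerable languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovich, Kuznetsov and Scedrov proved that Morrill's Lambek calculi with brackets and a subexponential are undecidable, and that their categorial grammars generate all recursively enumerable languages, even with one division. We prove this theorem for all of their calculi at once, using three formula schemes, one short derivation and one language model. The proof needs no cut elimination, no auxiliary calculus and no analysis of cut-free proofs. Independently, we give a short proof of their cut admissibility theorem.

## 1. Introduction

### Known results

Lincoln, Mitchell, Scedrov and Shankar [12] proved non-commutative multiplicative-exponential linear logic undecidable. Buszkowski [3] showed that the one-division Lambek calculus with finitely many extra axioms can simulate type-0 grammars.

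In the calculi behind Morrill's parser CatLog [13, 14], the modality $!$ has no weakening, and its contraction rule changes the bracket structure. Kanovich, Kuznetsov and Scedrov proved undecidability for a bracket-free version [5], for the 2015 calculus [6] and for the 2018 calculus [7].

Their strongest result is in [8, §§9–11]. It covers ten calculi and shows that even the one-division fragments are undecidable and generate every recursively enumerable (r.e.) language. This is Theorem 1 below. I know of no later simplification of its proof, which uses:

- seven rule schemes for each grammar production, with private state variables and a private copy of the alphabet;
- three equivalent presentations of these rules, cut elimination for one of them, and an analysis of its cut-free derivations;
- a projection into the calculus with a full exponential, and cut elimination for that calculus;
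- two notions of "internalisation", with separate constructions for the different calculi;
- translations between calculi with and without stoups, based on cut elimination for the modified Morrill calculi.

The last of these cut elimination results [8, §6] is of independent interest and is Theorem 2 below. Morrill and Valentín [15, Ch. 5] obtain cut elimination for their current calculus from a completeness theorem for phase semantics.

### What is new

The contribution is a proof of Theorem 1 that needs none of the five items above. It rests on three observations.

1. **One queue rule suffices.** No states or alphabet copies are needed.
2. **Letters can carry their own brackets.** If each letter has the double brackets that the 2018 contraction consumes, one derivation works for both contraction rules. It also obeys Lambek's restriction.
3. **One model proves the converse.** In an ordinary language model, the goal formula denotes exactly the set of words derivable in the simulated grammar.

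The only outside facts used are that every r.e. language has a type-0 grammar [4] and that some r.e. language is $\Sigma^0_1$-complete.

Several ingredients are borrowed. Rewriting by cyclic shifts goes back to Post [16]. The formula shape that expresses a queue step comes from Buszkowski's encoding, as presented in [8, §11]. The papers [6–8] use bracket modalities to undo the effect of contraction, absorb unused $!$-formulas in denominators, and double the $!$. Proving an encoding faithful by a model follows Lafont [10]. For reading an exponential as intersection with the unit, compare [9, 11].

Section 4 proves Theorem 2, so that all the principal results of [8] are covered. Section 3 does not depend on it.

## 2. The calculi and the theorems

Formulas are built from variables and $\mathbf 1$ by $/,\ \backslash,\ \cdot,\ \wedge,\ \vee,\ !$ and the bracket modalities $\Diamond,\Box$. In [8] the last two are written $\langle\rangle$ and $[]^{-1}$.

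An *antecedent* is a finite sequence of items, and $\Lambda$ is the empty sequence. An *item* is a formula $A$, a *marked formula* $A^\circ$, or a bracketed antecedent $[\Gamma]$. Marked formulas move freely within their own sequence, but not across brackets. We identify antecedents that differ only by such moves.

The marked formulas of a sequence form its *stoup*. Thus the expression $A_1,\dots,A_k;\Gamma$ of [8] is our $A_1^\circ,\dots,A_k^\circ,\Gamma$. A *context* $\Phi(\,)$ is an antecedent with one hole, at any bracket depth.

The axioms are $A\to A$. The following rules are common to all calculi with stoups.

$$
\begin{array}{ccc}
 & \text{right rule }(R) & \text{left rule }(L)\\[1ex]
/ & \dfrac{\Gamma,A\to B}{\Gamma\to B/A} & \dfrac{\Delta\to A\qquad \Phi(B)\to C}{\Phi(B/A,\Delta)\to C}\\[3ex]
\backslash & \dfrac{A,\Gamma\to B}{\Gamma\to A\backslash B} & \dfrac{\Delta\to A\qquad \Phi(B)\to C}{\Phi(\Delta,A\backslash B)\to C}\\[3ex]
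\cdot & \dfrac{\Gamma\to A\qquad\Delta\to B}{\Gamma,\Delta\to A\cdot B} & \dfrac{\Phi(A,B)\to C}{\Phi(A\cdot B)\to C}\\[3ex]
\mathbf 1 & \dfrac{}{\Lambda\to\mathbf 1} & \dfrac{\Phi(\Lambda)\to C}{\Phi(\mathbf 1)\to C}\\[3ex]
\wedge & \dfrac{\Gamma\to A_1\qquad\Gamma\to A_2}{\Gamma\to A_1\wedge A_2} & \dfrac{\Phi(A_i)\to C}{\Phi(A_1\wedge A_2)\to C}\\[3ex]
\vee & \dfrac{\Gamma\to A_i}{\Gamma\to A_1\vee A_2} & \dfrac{\Phi(A_1)\to C\qquad\Phi(A_2)\to C}{\Phi(A_1\vee A_2)\to C}\\[3ex]
\Diamond & \dfrac{\Gamma\to A}{[\Gamma]\to\Diamond A} & \dfrac{\Phi([A])\to C}{\Phi(\Diamond A)\to C}\\[3ex]
\Box & \dfrac{[\Gamma]\to A}{\Gamma\to\Box A} & \dfrac{\Phi(A)\to C}{\Phi([\Box A])\to C}
\end{array}
$$

They also share the left rules for $!A$ and for $A^\circ$:

$$
\frac{\Phi(A^\circ)\to C}{\Phi(!A)\to C}\ (!L)\qquad\qquad
\frac{\Phi(A)\to C}{\Phi(A^\circ)\to C}\ (!P).
$$

The calculi differ in the right rule for $!$ and in contraction. Below, $Z$ is a sequence of marked formulas.

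$$
\frac{Z\to A}{Z\to{!A}}\ (!R)\qquad
\frac{\Phi(Z,[Z,\Gamma])\to C}{\Phi(Z,\Gamma)\to C}\ (C_{15})\qquad
\frac{\Phi(Z,[Z,\Gamma])\to C}{\Phi(Z,[[\Gamma]])\to C}\ (C_{18})
$$

**Five calculi with stoups** [8, §§3–5].

- Morrill's $M_{15}$ has $!R$ and $C_{15}$. In $C_{15}$, $Z$ is non-empty and $\Gamma$ has empty stoup.
- Morrill's $M_{18}$ has $C_{18}$, where $Z$ has length one and $\Gamma$ has empty stoup. Its right rule for $!$ infers $!B\to{!A}$ from $!B\to A$.
- $M'_{15}$ has $!R$ and $C_{15}$, with $Z$ non-empty in both.
- $M'_{18}$ has $!R$ and $C_{18}$, with $Z$ of length one in both.
- $M^r_{18}$ is $M'_{18}$ with *Lambek's restriction*: there is no $\mathbf 1$, and no sequent may have an empty antecedent or contain $[\Lambda]$.

**Three calculi without stoups** [8, §7]. In $M'_{15}$, $M'_{18}$ and $M^r_{18}$, write $!A$ for every $A^\circ$. Explicit permutation rules now move these formulas, and our rule $!L$ becomes trivial.

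**Two calculi without brackets** [8, §2]. In the stoup-free version of $M'_{15}$, erase all brackets and bracket modalities, and allow empty $Z$ in $!R$. This gives the calculus with a relevant modality. Adding weakening, from $\Phi(\Lambda)\to C$ to $\Phi(!A)\to C$, gives the calculus with a full exponential.

The *cut* rule infers $\Phi(\Pi)\to C$ from $\Pi\to A$ and $\Phi(A)\to C$. It is not included unless we say so.

A *categorial grammar* over a finite alphabet $\Sigma$ assigns finitely many formulas to each letter and fixes a goal formula $H$. It *s-accepts* $a_1\dots a_m$ if $A_1,\dots,A_m\to H$ is derivable for some formulas $A_i$ assigned to $a_i$. It *t-accepts* the word if such a sequent is derivable after inserting zero or more pairs of brackets into the antecedent. In both senses the accepted language is r.e., because derivations can be enumerated.

**Theorem 1.** *Let $\mathcal L$ be any of the ten calculi, with or without cut, or any fragment of one that retains $/$, $!$ and, in the bracketed case, $\Diamond$ and $\Box$. For every r.e. language $L\subseteq\Sigma^*$ there is an $\mathcal L$-grammar that both s-accepts and t-accepts exactly $L$. Under Lambek's restriction, it accepts exactly $L\setminus\{\varepsilon\}$. The grammar uses only these connectives and assigns one formula to each letter. Derivability in $\mathcal L$ is $\Sigma^0_1$-complete, hence undecidable.*

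**Theorem 2.** *Cut is admissible in $M'_{15}$, $M'_{18}$ and $M^r_{18}$.*

## 3. Proof of Theorem 1

### Step 1. A queue

Fix a type-0 grammar for $L$, with alphabet $V\supseteq\Sigma$, start symbol $S$ and productions $\alpha\Rightarrow\beta$. Thus $L=\{w\in\Sigma^*: S\Rightarrow^* w\}$. Let $W=V\cup\{\#\}$, where $\#$ is a new letter.

An *instruction* is a triple $(c,\alpha,\beta)$ such that $c\in W$ and either $\alpha\Rightarrow\beta$ is a production or $\alpha=\beta=\varepsilon$. Let $K\subseteq W^*$ be the least set that contains $S\#$ and satisfies

$$
xc\alpha\in K\quad\text{implies}\quad c\beta x\in K \tag{1}
$$

for every instruction and every $x\in W^*$.

**Lemma 3.** *For $w\in V^*$, we have $w\#\in K$ if and only if $S\Rightarrow^*w$.*

*Proof.* The instructions with $\alpha=\beta=\varepsilon$ express closure under cyclic shifts. Given that closure, the other instructions express closure under replacing $y\alpha$ by $y\beta$, where $y\neq\varepsilon$ and $\alpha\Rightarrow\beta$ is a production.

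So if $u\alpha v\#\in K$, then $v\#u\alpha$, $v\#u\beta$ and $u\beta v\#$ are in $K$. Hence $K$ contains

$$K'=\{v\#u: S\Rightarrow^*uv\}.$$

Conversely, $K'$ contains $S\#$ and is closed under cyclic shifts. If $y\alpha=v\#u\in K'$, then $\alpha$ is a suffix of $u$, because $\alpha$ does not contain $\#$. Replacing it by $\beta$ is a grammar step on $uv$, so $y\beta\in K'$. Thus $K=K'$, and the lemma follows. ∎

### Step 2. The categorial grammar

For a sequence of formulas $\Gamma=B_1,\dots,B_k$, write $A/\Gamma$ for $(\cdots(A/B_k)/\cdots)/B_1$, with $A/\Lambda=A$. Repeating $/R$, or repeating $/L$ with the axioms $B_i\to B_i$, gives

$$
\frac{\Delta,\Gamma\to A}{\Delta\to A/\Gamma}\ (\mathrm{abs})\qquad\qquad
\frac{\Phi(A)\to C}{\Phi(A/\Gamma,\Gamma)\to C}\ (\mathrm{app}).
$$

Regard the letters of $W$ as variables, and take one more variable $s$. For $c\in W$ put

$$
\hat c=\begin{cases}\Diamond\Diamond c&\text{if the contraction rule is }C_{18},\\ c&\text{otherwise.}\end{cases}
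$$

For a word $x=c_1\dots c_k$, let $\hat x$ be the sequence $\hat c_1,\dots,\hat c_k$. For each instruction $(c,\alpha,\beta)$ define

$$
R=(\Box T)/c,\qquad\text{where}\quad T=\bigl(s/(s/(\hat c,\hat\alpha))\bigr)/\hat\beta .
$$

List these formulas as $R_1,\dots,R_n$, and put

$$
E=s/(\hat S,\hat\#,\,!R_1,\dots,!R_n),\qquad
H=s/(\hat\#,\,!E,\,!!R_1,\dots,!!R_n).
$$

**The grammar assigns $\hat a$ to each $a\in\Sigma$ and has goal $H$.** For the two bracket-free calculi, erase $\Box$.

### Step 3. Every word of $L$ is s-accepted

First consider the five calculi with stoups. Let $\Theta=E^\circ,(!R_1)^\circ,\dots,(!R_n)^\circ$. We show, by induction on the definition of $K$, that

$$
\Theta,\hat x\to s\quad\text{is derivable for every }x\in K. \tag{2}
$$

For $x=S\#$, apply (app) to $s\to s$ to obtain

$$E,\hat S,\hat\#,\,!R_1,\dots,!R_n\to s.$$

Then mark $E$ and each $!R_i$ by $!P$.

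For an instruction $(c,\alpha,\beta)$, with its formulas $T$ and $R$, derive each line below from the previous one.

$$
\begin{array}{ll}
\Theta,\hat x,\hat c,\hat\alpha\to s & \text{induction hypothesis}\\
\Theta,\hat x\to s/(\hat c,\hat\alpha) & (\mathrm{abs})\\
\Theta,\ s/(s/(\hat c,\hat\alpha)),\ \hat x\to s & /L\text{ with }s\to s\text{, moving }\Theta\\
\Theta,T,\hat\beta,\hat x\to s & (\mathrm{app})\\
\Theta,[\Box T],\hat\beta,\hat x\to s & \Box L\\
\Theta,[R,c],\hat\beta,\hat x\to s & (\mathrm{app})\\
\Theta,[(!R)^\circ,c],\hat\beta,\hat x\to s & !P,\ !L,\ !P\\
\Theta,\hat c,\hat\beta,\hat x\to s & \text{contraction}
\end{array}
$$

In the last step, $\Gamma=c$ and $Z=(!R)^\circ$, which occurs in $\Theta$. Rule $C_{15}$ replaces the bracketed item by $c=\hat c$. Rule $C_{18}$ replaces it by $[[c]]$, and two applications of $\Diamond L$ then give $[\Diamond c]$ and $\Diamond\Diamond c=\hat c$. This proves (2).

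Now let $w\in L$. By Lemma 3 and (2), the sequent $\hat w,\hat\#,\Theta\to s$ is derivable. Applying $!L$ to each member of $\Theta$ gives

$$
\hat w,\hat\#,\,!E,\,!!R_1,\dots,!!R_n\to s,
$$

and (abs) gives $\hat w\to H$.

Every contraction above has $Z$ of length one and $\Gamma$ a single unmarked variable, so it is legal in all five calculi. No empty brackets occur, and no antecedent is empty unless $w=\varepsilon$. Thus Lambek's restriction holds for $w\ne\varepsilon$.

Writing $!A$ for $A^\circ$ and inserting permutations gives the derivation in the stoup-free calculi. Erasing brackets and $\Box$ from the $C_{15}$ version then gives it in the bracket-free calculi. Only rules of the stated fragment are used.

### Step 4. Every t-accepted word is in $L$

Give each formula and antecedent a value $\|\cdot\|\subseteq W^*$. Put

$$\|c\|=\{c\}\quad(c\in W),\qquad \|s\|=K,$$

and give the other variables arbitrary values. Interpret product and comma as concatenation, $\wedge$ and $\vee$ as intersection and union, and $\mathbf 1$ and $\Lambda$ as $\{\varepsilon\}$. Finally, put

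$$
\begin{gathered}
\|B/A\|=\{x: x\|A\|\subseteq\|B\|\},\qquad \|A\backslash B\|=\{x:\|A\|x\subseteq\|B\|\},\\
\|\Diamond A\|=\|\Box A\|=\|A\|,\qquad \|[\Gamma]\|=\|\Gamma\|,\qquad
\|{!A}\|=\|A^\circ\|=\|A\|\cap\{\varepsilon\}.
\end{gathered}
$$

The languages $\varnothing$ and $\{\varepsilon\}$ commute with every language. So moving marked formulas or $!$-formulas does not change any value.

Call $\Gamma\to C$ *true* if $\|\Gamma\|\subseteq\|C\|$. Axioms are true, and every rule preserves truth. To check this, note that $\|\Phi(\Gamma)\|=X\|\Gamma\|Y$ for languages $X,Y$ depending only on $\Phi$.

- The rules for $/,\backslash,\cdot,\mathbf 1,\wedge,\vee$ and cut follow from the definitions, since concatenation is monotone and distributes over union.
- The rules for $\Diamond$ and $\Box$, and the rule $!L$, change the value of neither side.
- Neither does contraction, since $\|Z\|\subseteq\{\varepsilon\}$ gives $\|Z\|\,\|Z\|=\|Z\|$.
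- The rule $!P$ and weakening can only shrink the value of the antecedent.
- In every version of the right rule for $!$, the antecedent has value contained in $\{\varepsilon\}$. If that value lies in $\|A\|$, it lies in $\|{!A}\|$.

Hence every derivable sequent is true.

We now compute $\|H\|$. We have $\|\hat x\|=\{x\}$ and $\|A/\Gamma\|=\{x:x\|\Gamma\|\subseteq\|A\|\}$. So for the formula $R$ of an instruction $(c,\alpha,\beta)$,

$$
\varepsilon\in\|R\|\iff c\beta\,\{x: xc\alpha\in K\}\subseteq K .
$$

The right side is exactly (1). Hence $\|{!R_i}\|=\|{!!R_i}\|=\{\varepsilon\}$ for all $i$. Since $S\#\in K$, it follows that $\varepsilon\in\|E\|$, so $\|{!E}\|=\{\varepsilon\}$. Therefore

$$
\|H\|=\{x: x\#\in K\}.
$$

Every bracketing of $\hat w$ has value $\{w\}$. So if $w\in\Sigma^*$ is t-accepted, then $w\#\in K$, and $w\in L$ by Lemma 3. Under Lambek's restriction $\varepsilon$ is not accepted, because every bracketing of $\Lambda$ is empty or contains $[\Lambda]$.

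Since s-acceptance implies t-acceptance, Steps 3 and 4 prove the statement about grammars.

Finally, derivability is r.e. If $L$ is $\Sigma^0_1$-complete and $\varepsilon\notin L$, then $w\mapsto(\hat w\to H)$ reduces $L$ to derivability. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Work in $M'_{15}$, $M'_{18}$ or $M^r_{18}$. The proof in [8] combines a long case analysis with "deep" cut elimination in the style of Braüner and de Paiva [2]. We use the same reductions. A single substitution lemma, in the manner of Belnap [1], handles both the deep step and all commutations in the right premise.

**Lemma 4.** *Let $\Pi\to A$ be derivable, and let $X$ be $A$ or $A^\circ$. If $X=A^\circ$, assume that $\Pi$ is a permitted value of $Z$. Suppose that:*

> $(*)$ *whenever the premises of a left rule for $X$ are derivable, so is its conclusion with the displayed $X$ replaced by $\Pi$.*

*Then replacing any chosen occurrences of the item $X$ by $\Pi$, at any bracket depth in the antecedent of a derivable sequent, gives a derivable sequent.*

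*Proof.* Induct on the derivation of that sequent. An axiom is unchanged or becomes $\Pi\to A$.

Otherwise consider the last rule. Each chosen occurrence either lies in one of the rule's parameters $\Phi,\Gamma,\Delta,Z$, or is the displayed item of a left rule for $X$. Each parameter occurs exactly once in the conclusion. Make the chosen replacements inside the parameters, and use the new parameters in the premises too. The new premises are derivable by induction.

This is again an instance of the same rule. Indeed, $Z$ changes only when $X$ is marked, and then it remains a permitted value by the assumption on $\Pi$. Lambek's restriction, if imposed, is preserved because $\Pi$ obeys it.

Now apply the rule. If its displayed item was also chosen, apply $(*)$ instead. ∎

*Proof of Theorem 2.* Let $\Pi\to D$ and $\Phi(D)\to C$ be derivable. We derive $\Phi(\Pi)\to C$ by induction on $D$, with a secondary induction on the derivation of $\Pi\to D$. If that derivation is an axiom $D\to D$, there is nothing to prove.

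Suppose that it ends with a left rule or a contraction, in a context $\Psi(\,)$. Apply the secondary induction hypothesis to each premise that carries $\Psi$. Then apply the same rule in the context $\Phi(\Psi(\,))$, with succedent $C$.

Suppose that it ends with a right rule. By Lemma 4 it suffices to check $(*)$ for $X=D$. The table does this for every connective except $!$. In each row, the last column follows from the middle two by at most two cuts on immediate subformulas of $D$. These cuts are admissible by the main induction hypothesis. Here $\Phi$ and $C$ are arbitrary.

| $D$ | From the right rule | From the left rule | Required by $(*)$ |
|---|---|---|---|
| $B/A$ | $\Pi,A\to B$ | $\Delta\to A$ and $\Phi(B)\to C$ | $\Phi(\Pi,\Delta)\to C$ |
| $A\backslash B$ | $A,\Pi\to B$ | $\Delta\to A$ and $\Phi(B)\to C$ | $\Phi(\Delta,\Pi)\to C$ |
| $A\cdot B$ | $\Gamma\to A$ and $\Delta\to B$, where $\Pi=\Gamma,\Delta$ | $\Phi(A,B)\to C$ | $\Phi(\Gamma,\Delta)\to C$ |
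| $\mathbf 1$ | $\Pi=\Lambda$ | $\Phi(\Lambda)\to C$ | $\Phi(\Lambda)\to C$ |
| $A_1\wedge A_2$ | $\Pi\to A_i$ for both $i$ | $\Phi(A_i)\to C$ for one $i$ | $\Phi(\Pi)\to C$ |
| $A_1\vee A_2$ | $\Pi\to A_i$ for one $i$ | $\Phi(A_i)\to C$ for both $i$ | $\Phi(\Pi)\to C$ |
| $\Diamond A$ | $\Gamma\to A$, where $\Pi=[\Gamma]$ | $\Phi([A])\to C$ | $\Phi([\Gamma])\to C$ |
| $\Box A$ | $[\Pi]\to A$ | $\Phi(A)\to C$ | $\Phi([\Pi])\to C$ |

Finally, let $D={!A}$. Then $\Pi$ is a permitted value of $Z$, and $\Pi\to A$ is derivable. Condition $(*)$ asks us to pass from $\Phi(A^\circ)\to C$ to $\Phi(\Pi)\to C$. This follows from Lemma 4 with $X=A^\circ$. For that application, $(*)$ is the passage from $\Phi(A)\to C$ to $\Phi(\Pi)\to C$, which is a cut on the smaller formula $A$. ∎
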